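# An Inductive Proof of the Sum-Rate Capacity of the Multiple Access Channel with Noisy Causal State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the memoryless multiple-access channel whose encoders causally observe independently corrupted versions of an i.i.d. state that is known to the decoder. Şen, Alajaji, Yüksel and Como gave inner and outer bounds on its capacity region that agree in the sum rate. We prove their theorem in full, with a converse by induction on the block length. Once the first state is fixed, each encoder's first observation can be counted as part of its message, and the remaining channel uses form a shorter instance of the same problem. The argument needs no auxiliary random variables indexed by time and no factorization over state histories. It applies unchanged when the decoder's state information is noisy, provided that the encoders' observations are independent given that information.

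## I. Introduction and Literature Review

Shannon [1] showed that a transmitter with causal channel state information (CSI) loses nothing by coding over *strategies*, that is, maps from its current observation to a channel input. Caire and Shamai [2] treated imperfect CSI at the transmitter (CSIT) and at the receiver (CSIR) in the same framework.

For the finite-state multiple-access channel (FS-MAC), Jafar [3] proved that strategies attain the sum-rate capacity when the two encoders' observations are independent. Como and Yüksel [4] found the capacity region when both observations are functions of the state known to the decoder. In general, strategies do not attain the whole region [5], and the region is still unknown; see [6] for a recent account.

Our subject is the main result of Şen, Alajaji, Yüksel and Como [7, Theorems II.1, II.2 and Corollary II.1], which first appeared in [8]. There the observations are correlated and are hidden from the decoder, but they are independent given the state. The converse in [7] bounds the sum rate by an average over all times and all state histories. It then shows that the strategies induced by the code have a product law given each history.

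The simplest earlier converse we know of is due to Miretti, Kobayashi, Gesbert and de Kerret [9, Proposition 1], who also allow a common message. They use a conventional chain of information inequalities, and their bound is expressed through three auxiliary random variables with a law of the form $p(u_0)p(u_1|u_0)p(u_2|u_0)$.

### A. Contribution and Relation to Earlier Proofs

The results below are known, and the contribution is the proof of the converse. The earlier proofs examine a general time $t$. They must therefore identify variables that summarize the past, establish the joint law of these variables, and remove the conditioning on the past at the end. We examine only the first channel use. It has no past, so the two strategies are functions of the two messages and are independent for that reason alone.

Two ingredients are borrowed. Strategies are due to Shannon, and the idea of conditioning on the decoder's state to separate the encoders comes from [4], [7]. Treating the tail of a problem as a new instance of it is the usual device of dynamic programming; see [10] for its use in team problems. The achievability part is classical, as it is in [3], [7], [9].

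### B. The Inductive Approach to the Converse

We bound the mutual information for independent messages with *arbitrary* distributions. This class of problems is closed under removing the first channel use: fix the first state, and let each encoder append its first observation to its message. One application of the chain rule then shows that $n$ channel uses carry at most as much information as one use plus $n-1$ uses.

Section II contains the model, the theorem and its proof, followed by the case of noisy CSIR. Section III concludes. The Appendix proves the classical coding theorem used for achievability, so that only basic properties of entropy, Fano's inequality and the law of large numbers are assumed.

All alphabets are finite and logarithms are to base two. We write $v_{[t]}=(v_1,\dots,v_t)$. The index $l$ ranges over the encoders $\{a,b\}$, and a bold letter denotes a pair, as in $\mathbf W=(W_a,W_b)$.

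## II. Noisy Causal CSIT with Complete CSIR

The triples $(S_t,S_t^a,S_t^b)$ are i.i.d. and independent of the messages, with law

$$P(s,s^a,s^b)=P(s)\,P(s^a|s)\,P(s^b|s). \tag{1}$$

Encoder $l$ observes $S_t^l\in\mathcal S_l$ and sends $X_t^l\in\mathcal X_l$ over a memoryless channel $P(y|x^a,x^b,s)$. The decoder observes $Z_t:=(Y_t,S_t)$.

**Definition II.1.** An *$n$-letter scheme* consists of independent messages $W_a,W_b$, with arbitrary distributions on finite sets $\mathcal W_a,\mathcal W_b$, and encoders $X_t^l=\phi_t^l(W_l,S^l_{[t]})$ for $1\le t\le n$. The joint law of its messages, states, observations and outputs is

$$P(w_a)P(w_b)\prod_{t=1}^n P(s_t,s_t^a,s_t^b)\;P\big(y_t\,\big|\,\phi_t^a(w_a,s^a_{[t]}),\,\phi_t^b(w_b,s^b_{[t]}),\,s_t\big). \tag{2}$$

A *code* is a scheme with uniform messages, together with a decoder that estimates $\mathbf W$ from $Z_{[n]}$.

A pair $(R_a,R_b)$ of nonnegative rates is *achievable* if, for every $\epsilon>0$ and all large $n$, some code has $|\mathcal W_l|\ge 2^{nR_l}$ for both $l$ and average error probability at most $\epsilon$. The capacity region $\mathcal C_{FS}$ is the closure of the set of achievable pairs. The sum-rate capacity $\mathcal C_{FS}^{\Sigma}$ is the maximum of $R_a+R_b$ over $\mathcal C_{FS}$.

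A *strategy* for encoder $l$ is a map $\tau^l:\mathcal S_l\to\mathcal X_l$. Applying a pair of strategies in one channel use defines an ordinary MAC with output $z=(y,s)$:

$$Q(y,s\,|\,\tau^a,\tau^b):=\sum_{s^a,s^b}P(s,s^a,s^b)\,P\big(y\,\big|\,\tau^a(s^a),\tau^b(s^b),s\big).$$

**Definition II.2.** Let $\pi=\pi_a\times\pi_b$ be a product distribution on pairs of strategies. Let $\mathbf T=(T^a,T^b)$ have law $\pi$, and let $Z=(Y,S)$ be the output of $Q$ with input $\mathbf T$. The region $\mathcal R(\pi)$ consists of the nonnegative pairs satisfying

$$R_a\le I(T^a;Z|T^b),\qquad R_b\le I(T^b;Z|T^a),\qquad R_a+R_b\le I(\mathbf T;Z). \tag{3}$$

Since $S$ is independent of $\mathbf T$, the three bounds equal $I(T^a;Y|T^b,S)$, $I(T^b;Y|T^a,S)$ and $I(T^a,T^b;Y|S)$, which is how they are written in [7]. We allow zero rates and use weak inequalities. This matters only if the channel ignores one of its inputs, in which case the strict inequalities of [7] would leave the capacity region empty.

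Let $\mathcal C_{IN}$ be the closed convex hull of $\bigcup_\pi\mathcal R(\pi)$.

**Theorem II.1 (Inner bound).** $\mathcal C_{IN}\subseteq\mathcal C_{FS}$.

*Proof.* The theorem of Ahlswede [11] and Liao [12] states that the capacity region of a discrete memoryless MAC $Q$ contains the closed convex hull of the regions (3) over product input laws. A proof is given in the Appendix.

Take a code for $Q$, and let encoder $l$ apply the $t$-th letter of its codeword to $S_t^l$. If the codewords sent are $\boldsymbol\tau_{[n]}$, summing (2) over the observations shows that $Z_{[n]}$ has law $\prod_t Q(z_t|\boldsymbol\tau_t)$. We thus obtain a code for the FS-MAC with the same rates and error probability. ∎

Put

$$C:=\max_{\pi_a\times\pi_b}I(\mathbf T;Z),\qquad \mathcal C_{OUT}:=\{(R_a,R_b):R_a,R_b\ge0,\ R_a+R_b\le C\}.$$

The maximum exists by continuity and compactness.

**Theorem II.2 (Outer bound).** $\mathcal C_{FS}\subseteq\mathcal C_{OUT}$.

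**Corollary II.1.** $\displaystyle \mathcal C_{FS}^{\Sigma}=C=\max_{\pi_a\times\pi_b}I(T^a,T^b;Y|S)$.

The converse rests on the following lemma.

**Lemma II.1.** Every $n$-letter scheme satisfies $I(\mathbf W;Z_{[n]})\le nC$.

*Proof.* The strategies $T^l:=\phi_1^l(W_l,\cdot)$ are independent, and $Z_1$ has law $Q(\cdot|\mathbf T)$ given $\mathbf W$. Hence $I(\mathbf W;Z_1)=I(\mathbf T;Z_1)\le C$, which settles $n=1$.

For $n>1$, put $V_l:=(W_l,S_1^l)$ and $Z':=(Z_2,\dots,Z_n)$. The factors of (2) with $t\ge2$ involve the messages and the time-one variables only through $\mathbf V$, so $H(Z'|\mathbf V,Z_1)=H(Z'|\mathbf V,S_1)$. Since $S_1$ is part of $Z_1$ and $\mathbf W$ is part of $\mathbf V$,

$$\begin{aligned}
I(\mathbf W;Z_{[n]})&=I(\mathbf W;Z_1)+H(Z'|Z_1)-H(Z'|\mathbf W,Z_1)\\
&\le C+H(Z'|S_1)-H(Z'|\mathbf V,Z_1)\\
&=C+I(\mathbf V;Z'|S_1).
\end{aligned} \tag{4}$$

Given $S_1=s$, the variables $V_a$ and $V_b$ are independent by (1), and the factors with $t\ge2$ are unchanged. So channel uses $2,\dots,n$ form an $(n-1)$-letter scheme with messages $V_a,V_b$. By induction, the last term of (4) is at most $(n-1)C$. ∎

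*Proof of Theorem II.2.* For a code with rates $(R_a,R_b)$ and error probability at most $\epsilon<1$, Fano's inequality and the lemma give

$$(1-\epsilon)\,n(R_a+R_b)\le I(\mathbf W;Z_{[n]})+1\le nC+1.$$

Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. Every achievable pair therefore lies in the closed set $\mathcal C_{OUT}$. ∎

*Proof of Corollary II.1.* Let $\pi$ attain $C$. The coordinates of the pair $\big(I(T^a;Z),\,I(T^b;Z|T^a)\big)$ sum to $C$. This pair lies in $\mathcal R(\pi)$, because independence of $T^a$ and $T^b$ gives $I(T^a;Z)\le I(T^a;Z|T^b)$. Now apply Theorems II.1 and II.2. ∎

**Remark II.1.** The new messages $V_l$ are in general not uniform, and their laws depend on $s$. This is why Definition II.1 admits arbitrary distributions. Unrolling the induction would recover the average over state histories in [7], but the proof never has to form that average or find the law of its terms.

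**Remark II.2.** The sum-rate capacity is unchanged if both encoders also learn the past states $S_{[t-1]}$ exactly. In the lemma, take $V_l=(W_l,S_1^l,S_1)$; these are still independent given $S_1$.

### A. Noisy Causal CSIT with Noisy CSIR

Suppose that the decoder observes $S_t^r$ instead of $S_t$. Let the quadruples $(S_t,S_t^a,S_t^b,S_t^r)$ be i.i.d. and independent of the messages. In place of (1), assume only that $S^a$ and $S^b$ are independent given $g(S^r)$, for some function $g$. Set $Z=(Y,S^r)$, and let $Q$ be the law of this $Z$ given a pair of strategies.

**Corollary II.2.** Theorems II.1 and II.2 hold in this setting, and the sum-rate capacity is $\max_{\pi_a\times\pi_b}I(T^a,T^b;Y|S^r)$.

*Proof.* Include $s_t^r$ in the state factors of (2). The lemma used two properties of $S_1$: it is a function of $Z_1$, and $V_a,V_b$ are independent given it. Both hold for $g(S_1^r)$, so we condition on this variable instead. The other proofs are unchanged. ∎

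Taking $g$ to be the identity gives [7, Corollaries II.2–II.4]. Taking $g$ constant gives the sum-rate theorem of [3].

## III. Conclusion and Remarks

The sum-rate theorem of [7] follows from the classical MAC coding theorem and the recursion (4), in which the conditional independence (1) is applied to a single state triple.

We make no claim that $\mathcal C_{IN}$ is the whole capacity region. To run the recursion for $R_a$ alone, one would have to pass from conditioning on $W_b$ to conditioning on $V_b$. This reveals $S_1^b$, which the decoder does not know. The delayed, non-causal and cooperative models of [7] are separate results and are not treated here.

## Appendix: The Coding Theorem for the Channel $Q$

We use the random-coding union argument of [13], in its multiple-access form [14].

Fix $\pi$, a pair $(R_a,R_b)\in\mathcal R(\pi)$, and $\theta\in(0,1)$. For nonempty $A\subseteq\{a,b\}$, write $R_A=\sum_{l\in A}R_l$ and $T^A=(T^l)_{l\in A}$. Then (3) reads $R_A\le I_A:=I(T^A;Z|T^{A^c})$.

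***Codebook generation.*** For each $l$, draw $M_l=\lceil 2^{n\theta R_l}\rceil$ codewords of length $n$, with all letters independent and of law $\pi_l$.

***Decoding.*** Choose a message pair of maximum likelihood.

***Error analysis.*** Let $\mathbf T_{[n]}$ be the transmitted codewords, and put

$$\Lambda_A:=\sum_{t=1}^n\log\frac{Q(Z_t|\mathbf T_t)}{P_{Z|T^{A^c}}(Z_t|T_t^{A^c})}.$$

Condition on $(\mathbf W,\mathbf T_{[n]},Z_{[n]})$. A message pair that differs from $\mathbf W$ exactly in the coordinates in $A$ has expected likelihood $\prod_tP_{Z|T^{A^c}}(Z_t|T_t^{A^c})$. By Markov's inequality, its likelihood reaches that of $\mathbf W$ with probability at most $2^{-\Lambda_A}$.

The number of such pairs is $\prod_{l\in A}(M_l-1)\le2^{n\theta R_A}$, and it is zero if $R_A=0$. The error probability averaged over codebooks is therefore at most

$$\sum_{A:\,R_A>0}\mathbb E\,\min\{1,\,2^{\,n\theta R_A-\Lambda_A}\}.$$

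The pairs $(\mathbf T_t,Z_t)$ are i.i.d., so $\Lambda_A/n\to I_A>\theta R_A$ in probability, and each term tends to zero. Some codebook does at least as well as the average. Hence $(\theta R_a,\theta R_b)$ is achievable.

Letting $\theta\to1$ places $\mathcal R(\pi)$ in the capacity region of $Q$. That region is closed by definition and convex by time sharing, which completes the proof. ∎

## References

[1] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, vol. 2, 1958.

[2] G. Caire and S. Shamai, "On the capacity of some channels with channel state information," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[3] S. A. Jafar, "Capacity with causal and noncausal side information: A unified view," *IEEE Trans. Inf. Theory*, vol. 52, 2006; arXiv:cs/0511001.

[4] G. Como and S. Yüksel, "On the capacity of memoryless finite-state multiple-access channels with asymmetric state information at the encoders," *IEEE Trans. Inf. Theory*, vol. 57, pp. 1267–1273, 2011.

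[5] A. Lapidoth and Y. Steinberg, "The multiple-access channel with causal side information: Double state," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[6] A. Lapidoth and B. Ni, "Rates and nearly-lossless state over a multi-access channel with causal state information," arXiv:2610.41860, 2026.

[7] N. Şen, F. Alajaji, S. Yüksel and G. Como, "On the multiple access channel with asymmetric noisy state information at the encoders," arXiv:1201.4109, 2012. Journal version: *IEEE Trans. Inf. Theory*, vol. 59, pp. 7052–7070, 2013. Theorem numbers refer to the preprint.

[8] N. Şen, G. Como, S. Yüksel and F. Alajaji, "On the capacity of memoryless finite-state multiple access channels with asymmetric noisy state information at the encoders," arXiv:1103.3054, 2011.

[9] L. Miretti, M. Kobayashi, D. Gesbert and P. de Kerret, "Cooperative multiple-access channels with distributed state information," *IEEE Trans. Inf. Theory*, vol. 67, 2021; arXiv:1911.07899.

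[10] A. Nayyar, A. Mahajan and D. Teneketzis, "Decentralized stochastic control with partial history sharing: A common information approach," *IEEE Trans. Autom. Control*, vol. 58, 2013.

[11] R. Ahlswede, "Multi-way communication channels," in *Proc. 2nd Int. Symp. Inf. Theory*, Tsahkadsor, 1971.

[12] H. Liao, *Multiple Access Channels*, Ph.D. thesis, University of Hawaii, 1972.

[13] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] R. C. Yavas, V. Kostina and M. Effros, "Gaussian multiple and random access in the finite blocklength regime," arXiv:2001.03867, 2020.
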